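\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\hD}{\hat\Delta}
\newcommand{\Span}{\mathrm{Span}(\mathbf F)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Spike detection by testing against certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the localization theorems of Aza\"is, de Castro and Gamboa for the LASSO in the space of measures. The bounds in terms of the recovered amplitudes are the sum of two scalar inequalities. The bounds in terms of the original amplitudes come from the same test, applied to a convex combination of two dual certificates. We obtain the original constants or better, and a chi-square bound replaces the Rice method.
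\end{abstract}

\maketitle

\section{Introduction}

\subsection{Super-resolution}
A band-limited instrument blurs a point source into a spot. If the scene consists of a few sources, their positions can still be estimated with an error much smaller than the spot. A standard estimator is least squares over measures, penalized by the total variation norm. Aza\"is, de Castro and Gamboa \cite{ACG} proved that its large spikes lie near true spikes, and that every large true spike is found. In this note, we give a simpler proof of both facts.

\subsection{Previous works}
Dual certificates for exact recovery of measures were studied in \cite{CG}, and Cand\`es and Fernandez-Granda \cite{CFG} built certificates with quadratic decay for Fourier samples. The first theorem of \cite{ACG} combines this decay with the estimate of Burger and Osher \cite{BO} on the Bregman divergence. For the constrained Fourier problem, Fernandez-Granda \cite[Lemma 2.1]{FG} avoids the divergence by integrating the certificate against the solution. His argument is the closest to our proof of the first theorem.

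The paper \cite{FG} also estimates the mass near one spike. It does so with a \emph{localizing polynomial}, equal to $1$ at that spike and to $0$ at the others, which has to be controlled near that spike, near the others, and far from all of them. The second theorem of \cite{ACG} follows this route, as do \cite{TBR,PKP,GCM}. In \cite{ACG} the localizing polynomial is the half-sum of two certificates with different signs, and we borrow the idea of changing signs from there. We also use the first-order optimality inequality that underlies the symmetric Bregman estimates of \cite{BRH}. Finally, it is pointed out in \cite{CGJ} that bounds such as those of the first theorem hold for near-minimizers.

\subsection{General model and notation}
We keep the setting of \cite{ACG}, and we cite its statements by their numbers in the arXiv version. The compact metric space $(\T,d)$ is homeomorphic to an interval or a circle. The target is
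\[
\Delta=\sum_{k=1}^s\Delta_k\,e^{\ii\theta_k}\,\delta_{T_k},\qquad \Delta_k>0,
\]
with support $\bS=\{T_1,\dots,T_s\}$. The family $\mathbf F=\{\varphi_0,\dots,\varphi_m\}$ consists of continuous complex functions, orthonormal for a probability measure $\Pi$ on $\T$. For a complex measure $\mu$, we write $|\mu|$ for its variation, $\|\mu\|=|\mu|(\T)$ for its total variation norm, and $c(\mu)=(\int\varphi_k\dd\mu)_{k=0}^m$. The data are $y=c(\Delta)+\varepsilon$.

If $Y=\sum a_k\varphi_k$, then $\|a\|_2=\|Y\|_{L^2(\Pi)}\le\|Y\|_\infty$, so $|\int Y\dd\nu|\le\|Y\|_\infty\|c(\nu)\|_2$ by Cauchy--Schwarz. Taking $\nu=\mu-\Delta$, we get the \emph{test inequality}: for every $\mu$ and every $Y\in\Span$ with $\|Y\|_\infty\le1$,
\begin{equation}\label{eq:test}
\Big|\int Y\dd\Delta\Big|\le\int|Y|\dd|\mu|+\|c(\mu-\Delta)\|_2 .
\end{equation}

\subsection{Unconstrained minimization}
Given $\lambda>0$, a solution of the Beurling LASSO (BLASSO) is a complex measure $\hD$ that minimizes
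\[
E(\mu)=\tfrac12\|c(\mu)-y\|_2^2+\lambda\|\mu\| .
\]
We do not assume that $\hD$ is atomic. When it is, our integrals against $|\hD|$ are the sums written in \cite{ACG}.

\subsection{Contribution}
Both theorems of \cite{ACG} follow by adding \eqref{eq:test} to an upper bound on $\|\hD\|$.

For the first theorem, $Y$ is the certificate of $\Delta$ and the norm of the residual cancels in the sum. No Bregman divergence, subgradient, expansion of a squared norm or polar decomposition of $\hD$ is involved. The original proof is already short, so the saving here is modest.

The larger saving is in the second theorem. A convex combination of two certificates gives a polynomial whose modulus is at most $1-\tau$ on a chosen set. Testing against it bounds the mass of that set from above, and the complementary set gives the bound from below. This replaces the dual optimality conditions, the $L^1$--$L^\infty$ prediction bound and the interpolation lemma of \cite[Lemmas B.1--B.3]{ACG}, together with the three-region estimate that follows them. Moreover, only $\|\varepsilon\|_2$ enters, so the supremum of a random polynomial never has to be estimated.

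\subsection{Organization of the paper}
Section \ref{sec:general} states the two theorems, and Section \ref{sec:gauss} applies them to Gaussian noise. The theorems are proved in Appendices \ref{app:A} and \ref{app:B}, which use no outside result beyond Taylor's formula. Appendix \ref{app:C} proves the corollary. Appendix \ref{app:D} shows that two conditions left implicit in the second theorem of \cite{ACG} cannot be dropped.

\section{Quantitative localization in the general frame}\label{sec:general}

\subsection{Guarantees from the output amplitudes}
Given $C_a>0$ and $0<C_b<1$, set
\[
w(x)=\min\{C_am^2d(x,\bS)^2,\;C_b\},\qquad c_0=\sqrt{C_b/C_a}.
\]
The near region is $\mathcal N=\{x:d(x,\bS)\le c_0/m\}$, and the far region $\mathcal F$ is its complement. Thus $w=C_am^2d(\cdot,\bS)^2$ on $\mathcal N$ and $w=C_b$ on $\mathcal F$.

\begin{defn}[Quadratic isolation condition \cite{ACG}]
The set $\bS$ satisfies $\mathrm{QIC}(C_a,C_b)$ if, for every $\vartheta\in\mathbb R^s$, some $P\in\Span$ has $P(T_k)=e^{-\ii\vartheta_k}$ for all $k$ and $|P|\le1-w$ on $\T$. We call $P$ a certificate for the phases $\vartheta$.
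\end{defn}

\begin{thm}[{\cite[Theorem 2.1]{ACG}}]\label{thm:out}
Suppose that $\bS$ satisfies $\mathrm{QIC}(C_a,C_b)$ and that $\lambda\ge\|\varepsilon\|_2$. Let $\hD$ be a solution of BLASSO, or any measure with $E(\hD)\le E(\Delta)$. Then
\begin{enumerate}
\item $\displaystyle\int_{\mathcal N}d(x,\bS)^2\dd|\hD|(x)\le\frac{2\lambda}{C_am^2}$,
\item $\displaystyle|\hD|(\mathcal F)\le\frac{2\lambda}{C_b}$.
\end{enumerate}
Whenever $|\hD(\{x\})|>2\lambda/C_b$, some $T\in\bS$ satisfies
\[
d(x,T)\le\Big[\frac{2\lambda}{C_a|\hD(\{x\})|}\Big]^{1/2}\frac1m\le\frac{c_0}m .
\]
This $T$ is unique if the points of $\bS$ are more than $2c_0/m$ apart.
\end{thm}

\subsection{Guarantees from the input amplitudes}
Since derivatives now appear, $d$ is the usual distance on the interval or the circle.

\begin{defn}[Bernstein isolation property \cite{ACG}]
The set $\bS$ satisfies $\mathrm{BIP}(c_0,C_c)$, where $C_c>0$, if $|P''|\le C_cm^2\|P\|_\infty$ on $\mathcal N$ for every $P\in\Span$.
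\end{defn}

\begin{thm}[{\cite[Theorem 2.2]{ACG}}]\label{thm:in}
Suppose that $\bS$ satisfies $\mathrm{QIC}(C_a,C_b)$ and $\mathrm{BIP}(c_0,C_c)$ and contains no endpoint of $\T$. Let $\lambda\ge\|\varepsilon\|_2$, let $\hD$ be a solution of BLASSO, and set
\[
C'=2+\max\Big\{\frac{2(1-C_b)}{C_b},\frac{C_c}{C_a}\Big\}.
\]
If the points of $\bS$ are more than $2c_0/m$ apart, then for every $j$,
\begin{enumerate}
\setcounter{enumi}{2}
\item $\Big|\Delta_j-|\hD|\big(\{x:d(x,T_j)\le c_0/m\}\big)\Big|\le C'\lambda$.
\end{enumerate}
With or without this separation, whenever $\Delta_j>C'\lambda$, some $\hat T\in\mathrm{Supp}(\hD)$ satisfies
\[
d(T_j,\hat T)\le\Big[\frac{2\lambda}{C_a(\Delta_j-C'\lambda)}\Big]^{1/2}\frac1m .
\]
\end{thm}

\begin{rem}[Hypotheses]
In \cite{ACG} it is assumed that $\lambda\ge\|\sum\overline\varepsilon_k\varphi_k\|_\infty$. This implies $\lambda\ge\|\varepsilon\|_2$ by orthonormality, so our noise hypothesis is weaker. The conditions on endpoints and separation are not printed in \cite[Theorem 2.2]{ACG}, but its proof uses both, and the statement is false if either is removed (Appendix \ref{app:D}). When the spikes are not separated, \eqref{eq:mass} below is the correct substitute for (3).
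\end{rem}

\begin{rem}[Complex phases]
The proof in \cite{ACG} takes the derivative of a certificate to vanish at the spikes, which for a complex family is guaranteed only for its modulus. It also estimates a difference of complex amplitudes, whereas (3) compares moduli. Our proof gives (3) as stated, for every complex family.
\end{rem}

\begin{rem}[Constants]
For solutions of BLASSO, Appendix \ref{app:B} shows that $2\lambda$ can be replaced by $\lambda$ in both theorems, and $C'$ by $2+\max\{1/C_b,C_c/C_a\}\le C'$.
\end{rem}

\section{Support detection from noisy Fourier/moment samples}\label{sec:gauss}

Suppose that $\varepsilon$ is made of $n$ independent real Gaussian coordinates, centered and of variance $\sigma^2$. Then
\begin{equation}\label{eq:chi}
\mathbb P\{\|\varepsilon\|_2>\lambda\}\le e^{-\lambda^2/(8\sigma^2)}\qquad\text{for all }\lambda\ge2\sigma\sqrt n .
\end{equation}
This settles the noise hypothesis of both theorems for any family $\mathbf F$. For the Chebyshev moment samples of \cite{ACG}, one has $n=m+1$.

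For Fourier samples, $\T=\mathbb R/\mathbb Z$, the family consists of the functions $e^{2\pi\ii kx}$ with $|k|\le f_c$, and $m=2f_c$. The noise is complex, so $n=4f_c+2$.

\begin{cor}\label{cor:F}
In the Fourier case, let $f_c\ge128$ and $\lambda\ge2\sigma\sqrt{4f_c+2}$, and let the points of $\bS$ be at least $2.5/f_c$ apart. With probability at least $1-e^{-\lambda^2/(8\sigma^2)}$, every solution $\hD$ has the following properties.
\begin{itemize}
\item If $|\hD(\{x\})|\ge110\lambda$, a unique $T\in\bS$ satisfies
\[
d(x,T)\le\Big[\frac{\lambda}{0.3352\,|\hD(\{x\})|}\Big]^{1/2}\frac1{f_c}\le\frac{0.1649}{f_c}.
\]
\item If $\Delta_j>120\lambda$, some $\hat T\in\mathrm{Supp}(\hD)$ satisfies
\[
d(T_j,\hat T)\le\Big[\frac{\lambda}{0.3352\,(\Delta_j-120\lambda)}\Big]^{1/2}\frac1{f_c}.
\]
\end{itemize}
\end{cor}

This contains \cite[Corollary 1]{ACG}, which requires $\lambda\ge2\sigma\sqrt{6f_c\log f_c}$, has a larger failure probability, and has the constants $218$ and $0.1678$.

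\appendix

\section{Proof of Theorem \ref{thm:out}}\label{app:A}

Let $r=\|c(\hD)-y\|_2$. We have $E(\hD)\le E(\Delta)\le\lambda^2/2+\lambda\|\Delta\|$ and $r^2/2\ge\lambda r-\lambda^2/2$. Hence
\[
\|\hD\|+r\le\|\Delta\|+\lambda .
\]
Let $P$ be a certificate for the phases of $\Delta$, so that $\int P\dd\Delta=\|\Delta\|$. Since $|P|\le1-w$ and $\|c(\hD-\Delta)\|_2\le r+\lambda$, the test inequality \eqref{eq:test} gives
\[
\|\Delta\|\le\|\hD\|-\int w\dd|\hD|+r+\lambda .
\]
Add the two inequalities. Both norms and $r$ cancel, leaving
\begin{equation}\label{eq:w}
\int w\dd|\hD|\le2\lambda .
\end{equation}

Restricting the integral to $\mathcal N$ and to $\mathcal F$ gives (1) and (2). Restricting it to a point $x$ with $|\hD(\{x\})|>2\lambda/C_b$ gives $w(x)\le2\lambda/|\hD(\{x\})|<C_b$. Then $w(x)=C_am^2d(x,\bS)^2$, and the distance bound follows. Uniqueness is the triangle inequality.\qed

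\section{Proof of Theorem \ref{thm:in}}\label{app:B}

Throughout, $P$ is a certificate for the phases of $\Delta$. We first repeat the addition of Appendix \ref{app:A} for a general $Y$, using exact optimality to gain a factor $2$.

\begin{lem}\label{lem:test}
Assume $\mathrm{QIC}(C_a,C_b)$ and $\lambda\ge\|\varepsilon\|_2$, and let $\hD$ be a solution. Then $\|\Delta\|\le\|\hD\|+2\lambda$, and every $Y\in\Span$ with $\|Y\|_\infty\le1$ satisfies
\[
\int(1-|Y|)\dd|\hD|\le\|\Delta\|-\Big|\int Y\dd\Delta\Big|+\lambda .
\]
\end{lem}

\begin{proof}
Let $h=c(\hD-\Delta)$ and $\eta=\|h\|_2$. For $0<t<1$, the measure $(1-t)\hD+t\Delta$ has residual $h-\varepsilon-th$ and norm at most $(1-t)\|\hD\|+t\|\Delta\|$. Compare its objective with $E(\hD)$, divide by $t$ and let $t\to0$. This gives
\[
\lambda\big(\|\hD\|-\|\Delta\|\big)\le\Re\langle\varepsilon-h,h\rangle\le\lambda\eta-\eta^2 .
\]
Dividing by $\lambda$ and adding \eqref{eq:test}, we get
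\[
\int(1-|Y|)\dd|\hD|-\|\Delta\|+\Big|\int Y\dd\Delta\Big|\le2\eta-\frac{\eta^2}\lambda\le\lambda .
\]
For $Y=P$ the left side is nonnegative, so $\eta\le2\lambda$. Then \eqref{eq:test} with $Y=P$ gives $\|\Delta\|\le\|\hD\|+2\lambda$.
\end{proof}

In particular, $Y=P$ shows that \eqref{eq:w} holds with $\lambda$ in place of $2\lambda$.

Now set $\tau=\min\{C_b,C_a/C_c\}$. Split $\{w<\tau\}$ into disjoint \emph{cells} $K_1,\dots,K_s$ by assigning each point to its nearest spike, ties going to the smallest index. The cell $K_k$ is a neighbourhood of $T_k$. On it, $d(x,T_k)<c_0/m$ and $w(x)=C_am^2d(x,T_k)^2$.

Let $Q\in\Span$ satisfy $\|Q\|_\infty=|Q(T_k)|=1$. The real function $\Re\big(\overline{Q(T_k)}\,Q\big)$ is at most $|Q|$ and attains its maximum $1$ at the interior point $T_k$. Its derivative vanishes there, so Taylor's formula and BIP give
\begin{equation}\label{eq:taylor}
1-|Q|\le\frac{C_c}{2C_a}\,w\qquad\text{on }K_k .
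\end{equation}

\begin{lem}\label{lem:damp}
Let $A$ be a Borel set such that each cell is contained in $A$ or disjoint from $A$. Then some $Y\in\Span$ satisfies
\[
\|Y\|_\infty\le1,\qquad|Y|\le1-\tau\ \text{ on }A,\qquad\int Y\dd\Delta=\|\Delta\|-\tau|\Delta|(A).
\]
\end{lem}

\begin{proof}
Let $\tilde P$ be a certificate with $\tilde P=-P$ on $\bS\cap A$ and $\tilde P=P$ on $\bS\setminus A$. Set
\[
Y=(1-\tfrac\tau2)P+\tfrac\tau2\tilde P .
\]
Then $|Y|\le1-w$ on $\T$, while $Y=(1-\tau)P$ on $\bS\cap A$ and $Y=P$ on $\bS\setminus A$. It only remains to bound $|Y(x)|$ for $x\in A$ with $w(x)<\tau$.

Such an $x$ lies in a cell $K_k$, and then $T_k\in A$. So \eqref{eq:taylor} applies to $Q=(P-\tilde P)/2$, and $|Q|^2\ge2|Q|-1\ge1-w/\tau$ at $x$. Therefore, at $x$,
\begin{align*}
|Y|^2&=(1-\tfrac\tau2)|P|^2+\tfrac\tau2|\tilde P|^2-\tau(2-\tau)|Q|^2\\
&\le(1-w)^2-(2-\tau)(\tau-w)\\
&=(1-\tau)^2-w(\tau-w)\le(1-\tau)^2 .\qedhere
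\end{align*}
\end{proof}

Inserting this $Y$ in Lemma \ref{lem:test} gives $|\hD|(A)\le|\Delta|(A)+\lambda/\tau$. The same bound holds for the complement of $A$, and $\|\hD\|\ge\|\Delta\|-2\lambda$. Hence, for every $A$ as in Lemma \ref{lem:damp},
\begin{equation}\label{eq:mass}
-\Big(2+\frac1\tau\Big)\lambda\le|\hD|(A)-|\Delta|(A)\le\frac\lambda\tau .
\end{equation}

We check that $2+1/\tau\le C'$. If $C_b\le1/2$, then $1/C_b\le2(1-C_b)/C_b$. Otherwise $1/C_b<2\le C_c/C_a$, where the last inequality is \eqref{eq:taylor} for $Q=P$ combined with $1-|P|\ge w$.

Under the separation hypothesis, the ball of radius $c_0/m$ about $T_j$ contains $K_j$ and misses the other cells. Taking it as $A$ in \eqref{eq:mass} proves (3). In all cases we may take $A=K_j$, which gives $|\hD|(K_j)\ge\Delta_j-(2+1/\tau)\lambda$. If $\hat T$ is a point of $\mathrm{Supp}(\hD)$ nearest to $T_j$, then
\[
C_am^2d(T_j,\hat T)^2\,|\hD|(K_j)\le\int_{K_j}w\dd|\hD|\le\lambda ,
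\]
and the last assertion follows.\qed

\section{Proof of Corollary \ref{cor:F}}\label{app:C}

If $\lambda^2\ge4n\sigma^2$, then $\mathbb E\exp\big(\|\varepsilon\|_2^2/(4\sigma^2)\big)=2^{n/2}\le\exp\big(\lambda^2/(8\sigma^2)\big)$. Markov's inequality gives \eqref{eq:chi}.

As in \cite{ACG}, we use \cite[Lemma 2.5]{CFG}. It states that if $f_c\ge128$ and the points of $\bS$ are at least $2.5/f_c$ apart, then any phases on $\bS$ are interpolated by some $P\in\Span$ with
\[
|P(x)|\le1-0.3353\,\min\{f_c\,d(x,\bS),\,0.1649\}^2\qquad\text{for all }x .
\]
So $\mathrm{QIC}(0.0838,0.0091)$ holds, with $C_am^2=0.3352f_c^2$ and $c_0/m\le0.1649/f_c$. Bernstein's inequality $\|P''\|_\infty\le(2\pi f_c)^2\|P\|_\infty$ gives BIP with $C_c=\pi^2$. Finally $1/C_b<110$ and $2+1/\tau<120$. The two theorems, with the constants of Appendix \ref{app:B}, give the result.\qed

\section{The conditions on separation and endpoints}\label{app:D}

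These examples are not used in the proofs. In both, $\varepsilon=0$, so the noise hypothesis of \cite{ACG} holds for every $\lambda>0$.

\subsection{Separation}
Take two spikes in the setting of Corollary \ref{cor:F}. Decreasing $C_a$ preserves QIC, and BIP holds for every $c_0$, so we may arrange that $c_0/m\ge1/2$. The ball in (3) is then the whole circle, and its mass is at least $\Delta_1+\Delta_2-2\lambda$ by Lemma \ref{lem:test}. Hence (3) fails for small $\lambda$.

\subsection{Endpoints}
Let $\T=[0,1]$, $T_1=0$ and $T_2=1$. Set $q=1-x^2(1-x)^2$, $U=(1-x)q$ and $V=xq$. Let $R:\T\to[0,1]$ be smooth, equal to $1$ near both endpoints and to $1/2$ at $1/2$. Choose $\Pi$ of full support, with enough mass at $1/2$ that $\gamma=\int(q-R)R\dd\Pi>0$. Let $\mathbf F$ be a real orthonormal basis of the span of $U,V,R$, so that $m=2$.

Since $|U|+|V|=q\le1-d(\cdot,\bS)^2/4$, the condition $\mathrm{QIC}(1/16,1/400)$ holds. Here $c_0/m=1/10$, so the spikes are separated. BIP holds for some $C_c$ because the span is a finite-dimensional space of smooth functions. For small $t>0$, take
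\[
\lambda=\frac{t^2(1-t)^2}{\gamma},\qquad
\Delta_1=U(t)+\lambda\int UR\dd\Pi,\qquad
\Delta_2=V(t)+\lambda\int VR\dd\Pi ,
\]
and $\Delta=\Delta_1\delta_0+\Delta_2\delta_1$. The identity $\int Y\dd(\Delta-\delta_t)=\lambda\int YR\dd\Pi$ holds for $Y=U$, $V$ and $q-R$, hence on the whole span. Thus $y-c(\delta_t)$ is $\lambda$ times the coefficient vector of $R$. Expanding the square, we get for every $\mu$
\[
E(\mu)-E(\delta_t)\ge-\lambda\,\Re\int R\dd(\mu-\delta_t)+\lambda(\|\mu\|-1)\ge0,
\]
because $|R|\le1=R(t)$. So $\delta_t$ is a solution, and it misses the spike at $1$ entirely. As $t\to0$, we have $\Delta_2\sim t$ and $\lambda\sim t^2/\gamma$. Both conclusions of Theorem \ref{thm:in} therefore fail for $j=2$.

\end{document}
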